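\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ep}{\varepsilon}
\newcommand{\zero}{\underline{0}}

\title[Joint ergodicity via joinings]{A short proof of the joint ergodicity criterion for abelian group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A44; Secondary: 28D15, 37A30.}
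\keywords{Joint ergodicity, joinings, Kronecker factor, Gowers--Host--Kra seminorms, independent polynomials, ring actions.}

\begin{document}

\begin{abstract}
Extending a theorem of Frantzikinakis, Best and Ferr\'e Moragues showed that mappings of a second-countable locally compact abelian group are jointly ergodic for an ergodic system whenever they are good for seminorm estimates and for equidistribution. We give a short, self-contained proof of this criterion. It replaces the degree lowering argument by an elementary fact about joinings, whose proof rests on Bessel's inequality and the spectral theorem for compact operators. We also give complete proofs of their two applications, to independent polynomials over countable fields of characteristic zero and over good rings.
\end{abstract}

\maketitle

\section{Introduction}

Bergelson \cite{ertau} raised the question of whether the averages
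\[
\frac1N\sum_{n=1}^N T^{p_1(n)}f_1\cdots T^{p_k(n)}f_k
\]
converge in $L^2$ to the product of the integrals of the $f_j$ when $T$ is totally ergodic and the integer polynomials $p_j$ are independent.\footnote{Polynomials $p_1,\dots,p_k$ over a ring $R$ are \emph{independent} if the only $R$-linear combination of them that is constant is the one with all coefficients zero.} Frantzikinakis and Kra \cite{frakra} proved that they do, using Host--Kra structure theory and equidistribution on nilmanifolds. Frantzikinakis \cite{fra} later found a criterion for convergence to the product of the integrals that applies to arbitrary sequences. Best and Ferr\'e Moragues \cite{bf} extended the criterion to more general groups, and with it answered Bergelson's question for actions of certain fields and rings. Our purpose is to give a simpler proof of their results.

\subsection{Sufficient conditions for joint ergodicity}
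The criterion reads as follows. Its two hypotheses are recalled in Definition~\ref{def:good}.

\begin{theorem}[{\cite[Theorem 1.1]{bf}}]\label{thm:main}
Let $(X,\mu,(T_g)_{g\in G})$ be an ergodic action of a second-countable locally compact abelian group $G$, and let $(\Phi_N)$ be a F\o lner sequence in $G$. If $a_1,\dots,a_\ell:G\to G$ are good for seminorm estimates and good for equidistribution for this system, then for all $f_1,\dots,f_\ell\in L^\infty(\mu)$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\E_{n\in\Phi_N}T_{a_1(n)}f_1\cdots T_{a_\ell(n)}f_\ell=\prod_{j=1}^\ell\int_X f_j\,d\mu\quad\text{in }L^2(\mu).
\end{equation}
\end{theorem}

The earlier proofs of this criterion and its variants that we know of, in \cite{fra,bf,fraku} and as outlined in the recent survey \cite[Section 5]{kuca}, use the degree lowering method of Peluse and Prendiville \cite{peluse,pp}. One forms a dual function and applies the inverse theorem for the second seminorm to its multiplicative derivatives, which produces a family of eigenfunctions. One then moves the derivatives inside the dual function, shows that the eigenvalues have low complexity on a set of positive density, and removes them by repeated use of the van der Corput inequality.

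We need no inverse theorem, interchange of derivatives, density argument or removal of weights. The averages in \eqref{eq:main} define a joining of copies of $X$, and we must show that these copies are independent. Equidistribution makes their Kronecker factors independent. We enlarge the Kronecker factors to the full copies one at a time, using the following fact (Proposition~\ref{prop:key}).
\begin{quote}
\emph{Suppose that a factor $\cW$ of an extension of $X$ is independent of the Kronecker factor of $X$. If $u$ is bounded, $\cW$-measurable and has integral zero, then every Gowers--Host--Kra seminorm of $\E[u\,|\,X]$ vanishes.}
\end{quote}
This follows by a short induction from the definition of the cubic measures. Neither the Host--Kra factors nor any inequality for the seminorms is involved.

Several ideas are borrowed. Encoding multiple averages by a joining goes back to Furstenberg \cite{fur77}. Treating one function at a time, with eigenfunctions in the later positions, is the induction scheme of \cite{fra,bf}, and $\E[u\,|\,X]$ plays the part of their dual function. The results closest to Proposition~\ref{prop:key} are the quasi-disjointness theorems of Berg \cite{berg} and of Moreira, Richter and Robertson \cite[Theorem 1.4]{mrr}. The latter says that, for countable groups, a joining with a measurably distal system is the product measure if it is the product on the Kronecker factors. For ergodic $\mathbb Z$-systems, say, the proposition can be deduced from that theorem and the distality of the Host--Kra factors \cite{hk}; we use neither. What we believe to be new is the reduction of Theorem~\ref{thm:main} to a statement of this kind, and the direct proof of that statement.

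\subsection{Applications to fields and rings}
Following \cite{bf}, call a ring \emph{good} if it is a countable integral domain of characteristic zero whose non-zero ideals all have finite index. An action is \emph{totally ergodic} if its restriction to each subgroup of finite index is ergodic.

\begin{theorem}[{\cite[Theorems 1.2 and 1.6]{bf}}]\label{thm:poly}
Let $(X,\mu,(T_n)_{n\in R})$ be either
\begin{enumerate}
\item[(a)] an ergodic action of a countable field $R$ of characteristic zero, or
\item[(b)] a totally ergodic action of a good ring $R$.
\end{enumerate}
If $p_1,\dots,p_k\in R[x]$ are independent and $(\Phi_N)$ is a F\o lner sequence in $(R,+)$, then for all $f_1,\dots,f_k\in L^\infty(\mu)$,
\[
\lim_{N\to\infty}\E_{n\in\Phi_N}T_{p_1(n)}f_1\cdots T_{p_k(n)}f_k=\prod_{j=1}^k\int_X f_j\,d\mu\quad\text{in }L^2(\mu).
\]
\end{theorem}

To verify the hypotheses of the criterion we use, as in \cite{bf}, Weyl differencing and Bergelson's PET induction \cite{pet} (see also \cite{leibman}). We claim no new method here. The verification is shorter because our proof of Theorem~\ref{thm:main} allows a weaker seminorm hypothesis, so that no degree has to be tracked. Polynomials in several variables are not needed either.

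\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and collects standard facts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:poly} in Section~\ref{sec:poly}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The symbol $\E_{n\in\Phi}$ denotes the average, with respect to Haar measure, over a set $\Phi\subseteq G$ of finite positive measure. A \emph{system} is an action of $G$ by measure-preserving transformations $T_g$ of a standard probability space. We write $T_gf=f\circ T_g$, and we also write $T_g$ for the diagonal action on any product of systems. As is implicit in \eqref{eq:main}, the maps $n\mapsto T_{a_j(n)}f$ are taken to be measurable. Sets and functions that agree almost everywhere are identified.

A \emph{factor} is a sub-$\sigma$-algebra preserved by every $T_g$. Conditional expectation onto a factor commutes with the action. An \emph{eigenfunction} is a non-zero $f\in L^2$ with $T_gf=\chi(g)f$ for all $g$, and the homomorphism $\chi:G\to\mathbb S^1$ is its \emph{eigenvalue}. The \emph{Kronecker factor} $\cK$ of $X$ is the factor generated by the eigenfunctions, and $\cE$ is the group of eigenfunctions of modulus one. If $X$ is ergodic, every eigenfunction is a multiple of an element of $\cE$, so $\cE$ generates $\cK$.

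\subsection{Background in ergodic theory}
A \emph{joining} of systems is an invariant probability measure on their product with the given marginals. We use three standard facts; see \cite[Chapter 6]{glasner} for background on joinings.

\smallskip\noindent\emph{Density.} If a family of bounded functions contains $1$ and is closed under products and complex conjugation, then its linear span is dense in $L^2$ of the $\sigma$-algebra that it generates.

\smallskip\noindent\emph{Compactness.} Every sequence of joinings $\lambda_N$ of $k$ copies of $X$ has a subsequence along which
\[
\int f_1\otimes\dots\otimes f_k\,d\lambda_N\to\int f_1\otimes\dots\otimes f_k\,d\lambda\qquad(f_1,\dots,f_k\in L^\infty(\mu))
\]
for some joining $\lambda$. Indeed, realize $X$ as a compact metric space and take a weak$^*$ limit. Since the marginals are fixed, the convergence extends from continuous to bounded $f_j$ by approximation in $L^1(\mu)$, and invariance then passes to the limit.

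\smallskip\noindent\emph{Relative products.} Two systems $(\Omega,\lambda)$ and $(\Omega',\lambda')$ with factor maps onto $(X,\mu)$ have a joining $\nu$ such that
\[
\int u\otimes u'\,d\nu=\int_X\E[u\,|\,X]\,\E[u'\,|\,X]\,d\mu\qquad(u\in L^2(\lambda),\ u'\in L^2(\lambda')).
\]

\smallskip
We recall next the cubic measures and seminorms of Host and Kra \cite{hk}, in the form given in \cite[Section 3.1]{bf}. Points of $X^{[s]}=X^{\{0,1\}^s}$ are written $x=(x_\ep)$. We identify $X^{[s+1]}$ with $X^{[s]}\times X^{[s]}$, the coordinate $x_{\zero}$ lying in the first copy. Put $\mu^{[0]}=\mu$, and let $\mu^{[s+1]}$ be the relative product of $\mu^{[s]}$ with itself over its $\sigma$-algebra $\cI_s$ of invariant sets. Thus
\begin{equation}\label{eq:cube}
\int F\otimes F'\,d\mu^{[s+1]}=\int F\cdot\E[F'\,|\,\cI_s]\,d\mu^{[s]}\qquad(F,F'\in L^2(\mu^{[s]})).
\end{equation}
For $f\in L^\infty(\mu)$ and $s\ge1$, set
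\[
f^{[s]}(x)=\prod_{\ep\in\{0,1\}^s}\mathcal C^{|\ep|}f(x_\ep),\qquad \nnorm{f}_s^{2^s}=\int f^{[s]}\,d\mu^{[s]},
\]
where $\mathcal C$ is complex conjugation and $|\ep|=\sum_i\ep_i$. We call $f$ \emph{uniform} if $\nnorm f_s=0$ for every $s\geq1$.

\subsection{Joint ergodicity}
Fix a system, a F\o lner sequence $(\Phi_N)$ and mappings $a_1,\dots,a_\ell:G\to G$. For $\bff=(f_1,\dots,f_\ell)\in L^\infty(\mu)^\ell$, write
\[
A_N(\bff)=\E_{n\in\Phi_N}T_{a_1(n)}f_1\cdots T_{a_\ell(n)}f_\ell .
\]

\begin{definition}\label{def:good}
For the given system, the mappings $a_1,\dots,a_\ell$ are
\begin{enumerate}
\item[(i)] \emph{good for seminorm estimates} if there is an $s\ge1$ with the following property: $A_N(\bff)\to0$ in $L^2(\mu)$ whenever, for some $l$, we have $\nnorm{f_l}_s=0$ and $f_{l+1},\dots,f_\ell\in\cE$;
\item[(ii)] \emph{good for equidistribution} if $\E_{n\in\Phi_N}\prod_j\chi_j(a_j(n))\to0$ whenever $\chi_1,\dots,\chi_\ell$ are eigenvalues of the system, not all trivial.
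\end{enumerate}
\end{definition}

\section{Sufficient conditions for joint ergodicity}\label{sec:main}

\subsection{Independent factors and ergodic seminorms}
Our first lemma is a form of the classical description of the invariant functions of a product system (compare \cite[Chapter 4]{fur81}). No ergodicity is assumed in this subsection.

\begin{lemma}\label{lem:HS}
Let $\cW$ and $\cY$ be independent factors of a system, and let $u\in L^2(\cW)$ be orthogonal to every $\cW$-measurable eigenfunction. Then $\int uF\psi=0$ for every $F\in L^\infty(\cY)$ and every bounded invariant function $\psi$.
\end{lemma}

\begin{proof}
The operator $B:L^2(\cW)\to L^2(\cY)$ given by $Bw=\E[w\psi\,|\,\cY]$ commutes with the action. Let $(w_i)$ and $(v_j)$ be orthonormal bases of the two spaces. By independence the products $\overline{w_i}v_j$ are orthonormal, so Bessel's inequality gives
\[
\sum_{i,j}|\langle Bw_i,v_j\rangle|^2=\sum_{i,j}|\langle\psi,\overline{w_i}v_j\rangle|^2\le\|\psi\|_{L^2}^2 .
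\]
Hence $B^*B$ is compact. Its eigenspaces for non-zero eigenvalues are finite-dimensional and invariant under the commuting unitary operators $T_g$, so they are spanned by eigenfunctions of the action. Since $u$ is orthogonal to all of them, $u\in\ker B^*B=\ker B$. Therefore $\int uF\psi=\int F\cdot Bu=0$.
\end{proof}

The next proposition takes the place of degree lowering.

\begin{proposition}\label{prop:key}
Let $\pi:(\Omega,\lambda)\to(X,\mu)$ be a factor map of systems, and let $P:L^2(\lambda)\to L^2(\mu)$ be the conditional expectation $Pu=\E[u\,|\,X]$. Let $\cW$ be a factor of $\Omega$ that is independent of $\pi^{-1}\cK$. If $u\in L^\infty(\cW)$ has integral zero, then $Pu$ is uniform.
\end{proposition}

\begin{proof}
Let $\cY_s$ be the factor of $(X^{[s]},\mu^{[s]})$ generated by the coordinates $x_\ep$ with $\ep\ne\zero$. We show by induction on $s\geq0$ that
\begin{equation}\label{eq:ind}
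\int Pu(x_{\zero})\,F(x)\,d\mu^{[s]}=\int u\,d\lambda\,\int F\,d\mu^{[s]}\qquad(u\in L^2(\cW),\ F\in L^\infty(\cY_s)).
\end{equation}
The proposition follows on taking $F(x)=\prod_{\ep\neq\zero}\mathcal C^{|\ep|}Pu(x_\ep)$.

The case $s=0$ holds because $\cY_0$ is trivial. Assume \eqref{eq:ind} for $s$. Let $\nu$ be the relative product of $\lambda$ and $\mu^{[s]}$ over $X$, with respect to the factor maps $\pi$ and $x\mapsto x_{\zero}$. Thus
\[
\int u\otimes H\,d\nu=\int Pu(x_{\zero})\,H(x)\,d\mu^{[s]}\qquad(u\in L^2(\lambda),\ H\in L^\infty(\mu^{[s]})),
\]
and the induction hypothesis says exactly that $\cW$ and $\cY_s$ are independent factors of $(\Omega\times X^{[s]},\nu)$. Both sides of \eqref{eq:ind} are linear and continuous in $u$, so to prove it for $s+1$ we need only treat two cases.

Suppose first that $u$ is an eigenfunction. Then $Pu$ is zero or an eigenfunction, so it is $\cK$-measurable. As $\cW$ is independent of $\pi^{-1}\cK$, it follows that $Pu$ is the constant $\int u\,d\lambda$, and \eqref{eq:ind} holds.

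Suppose next that $u$ is orthogonal to all $\cW$-measurable eigenfunctions. In particular $\int u\,d\lambda=0$. By density it suffices to test against the functions $F\otimes F'$ with $F\in L^\infty(\cY_s)$ and $F'\in L^\infty(\mu^{[s]})$. The function $\psi=\E[F'\,|\,\cI_s]$ is bounded and invariant. So \eqref{eq:cube} and Lemma~\ref{lem:HS} give
\[
\int Pu(x_{\zero})\,(F\otimes F')\,d\mu^{[s+1]}=\int Pu(x_{\zero})\,F\psi\,d\mu^{[s]}=\int u\otimes(F\psi)\,d\nu=0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We restate the theorem with a weaker seminorm hypothesis. Mappings that are good for seminorm estimates clearly satisfy condition (S) below.

\begin{theorem}\label{thm:strong}
Let the system $(X,\mu,(T_g)_{g\in G})$ be ergodic and let $a_1,\dots,a_\ell$ be good for equidistribution for it. Assume that
\begin{itemize}
\item[(S)] $A_N(\bff)\to0$ in $L^2(\mu)$ whenever, for some $l$, the function $f_l$ is uniform and $f_{l+1},\dots,f_\ell\in\cE$.
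\end{itemize}
Then \eqref{eq:main} holds for all $f_1,\dots,f_\ell\in L^\infty(\mu)$.
\end{theorem}

\begin{proof}
For $n,n'\in G$, the image of $\mu$ under
\[
x\mapsto(T_{a_1(n)}x,\dots,T_{a_\ell(n)}x,\ T_{a_1(n')}x,\dots,T_{a_\ell(n')}x)
\]
is a joining of $2\ell$ copies of $X$, because $G$ is abelian. Let $\lambda_N$ be the average of these joinings over $n,n'\in\Phi_N$. It suffices to show that every subsequence has a further subsequence along which \eqref{eq:main} holds. By compactness we may therefore assume that $\lambda_N$ converges to a joining $\lambda$. This means that
\begin{equation}\label{eq:joining}
\int\prod_{j=1}^\ell f_j(x_j)\prod_{j=1}^\ell f'_j(x_j')\,d\lambda=\lim_{N\to\infty}\int_X A_N(\bff)\,A_N(\bff')\,d\mu
\end{equation}
for all $\bff,\bff'\in L^\infty(\mu)^\ell$. Let $\cX_j$ be the factor generated by the coordinate $x_j$, let $\cK_j\subseteq\cX_j$ be the corresponding copy of $\cK$, and let $\cX'$ be generated by $x_1',\dots,x_\ell'$. By \eqref{eq:joining} and density,
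\begin{equation}\label{eq:orth}
A_N(\bff)\to0\text{ in }L^2(\mu)\quad\Longrightarrow\quad\int\prod_{j=1}^\ell f_j(x_j)\cdot H\,d\lambda=0\ \text{ for all }H\in L^\infty(\cX').
\end{equation}
We prove the following by induction on $l\in\{0,\dots,\ell\}$:
\begin{itemize}
\item[$(Q_l)$] the factors $\cX_1,\dots,\cX_l,\ \cK_{l+1},\dots,\cK_\ell,\ \cX'$ are mutually independent.
\end{itemize}

For $(Q_0)$, it suffices by density to show that
\[
\int\prod_j f_j(x_j)\cdot H\,d\lambda=\prod_j\int f_j\,d\mu\cdot\int H\,d\lambda\qquad(f_j\in\cE,\ H\in L^\infty(\cX')).
\]
If all the eigenvalues are trivial, the $f_j$ are constant by ergodicity and this is clear. Otherwise some $f_j$ has integral zero, and $A_N(\bff)\to0$ by equidistribution. Both sides then vanish, by \eqref{eq:orth}.

Now assume $(Q_{l-1})$. Then the factor
\[
\cW=\cX_1\vee\dots\vee\cX_{l-1}\vee\cK_{l+1}\vee\dots\vee\cK_\ell\vee\cX'
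\]
is independent of $\cK_l$. Let $u\in L^\infty(\cW)$ be real with integral zero, and write $\E[u\,|\,\cX_l]=f(x_l)$. By Proposition~\ref{prop:key}, $f$ is uniform. So (S) and \eqref{eq:orth} give $\int f(x_l)\,w\,d\lambda=0$ for every function
\[
w=\prod_{j\ne l}f_j(x_j)\cdot H,\qquad f_j\in L^\infty(\mu)\ (j<l),\quad f_j\in\cE\ (j>l),\quad H\in L^\infty(\cX').
\]
These functions span a dense subspace of $L^2(\cW)$, so the same holds for $w=u$. Hence
\[
\int_X f^2\,d\mu=\int f(x_l)\,u\,d\lambda=0 .
\]
Thus $\E[u\,|\,\cX_l]=0$ for every such $u$, which says that $\cX_l$ is independent of $\cW$. Together with $(Q_{l-1})$, this gives $(Q_l)$.

Finally, put $c=\prod_j\int f_j\,d\mu$. By $(Q_\ell)$, the limit in \eqref{eq:joining} equals $c\cdot\lim_N\int A_N(\bff')\,d\mu$. Taking $f_j'=1$ gives $\int A_N(\bff)\,d\mu\to c$. Taking $f'_j=\overline{f_j}$ then gives $\|A_N(\bff)\|_{L^2}^2\to|c|^2$. Hence $\|A_N(\bff)-c\|_{L^2}^2\to0$.
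\end{proof}

\begin{remark}
Neither the topology of $G$ nor the F\o lner property was used. With the seminorms defined by \eqref{eq:cube}, the proof applies to any abelian group, with $n$ averaged over any sequence of probability spaces.
\end{remark}

\section{Joint ergodicity of independent polynomial field and ring actions}\label{sec:poly}

In both cases of Theorem~\ref{thm:poly}, $R$ is a countable integral domain of characteristic zero, and \emph{every non-zero ideal has finite index and acts ergodically}. (In case (a) the only such ideal is $R$.) We assume only this throughout the section, and we fix a F\o lner sequence $(\Phi_N)$ in $R$.

We use the van der Corput inequality in the following form. Let $(u_n)_{n\in R}$ be a bounded family in a Hilbert space, and put $\gamma(h)=\limsup_N|\E_{n\in\Phi_N}\langle u_{n+h},u_n\rangle|$. Then for every finite non-empty $S\subseteq R$,
\begin{equation}\label{eq:vdc}
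\limsup_{N\to\infty}\|\E_{n\in\Phi_N}u_n\|^2\le\E_{h,h'\in S}\,\gamma(h-h').
\end{equation}
To see this, replace $u_n$ by $\E_{h\in S}u_{n+h}$, which changes the average by $o(1)$. Then apply the Cauchy--Schwarz inequality, expand the square and shift $n$. In particular, if $\gamma$ vanishes at all but finitely many points of a non-zero ideal, then $\E_{n\in\Phi_N}u_n\to0$, since $S$ may be taken arbitrarily large inside that ideal.

\subsection{Equidistribution}
Call a character of $(R,+)$ \emph{rational} if it is trivial on some non-zero ideal, and \emph{irrational} otherwise. Since $R$ is a domain, finitely many rational characters are trivial on a common non-zero ideal.

\begin{lemma}\label{lem:weyl}
If the characters $\psi_1,\dots,\psi_d$ are not all rational, and $\phi(n)=\prod_{j=1}^d\psi_j(n^j)$, then $\E_{n\in\Phi_N}\phi(n)\to0$.
\end{lemma}

\begin{proof}
We induct on the largest $e$ for which $\psi_e$ is irrational. Let $J$ be a non-zero ideal on which all $\psi_j$ with $j>e$ are trivial. For $h\in J$ we have
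\[
\phi(n+h)\overline{\phi(n)}=\prod_{j\le e}\psi_j\big((n+h)^j-n^j\big).
\]
If $e=1$, choose $h\in J$ with $\psi_1(h)\ne1$. The F\o lner property gives $(\psi_1(h)-1)\E_{n\in\Phi_N}\phi(n)\to0$, as required. If $e\ge2$ and $h\neq0$, the right side is a constant multiple of $\prod_{j=1}^{e-1}\psi_j'(n^j)$ for some characters $\psi'_j$, with $\psi'_{e-1}(t)=\psi_e(eht)$. This character is irrational because $eh\ne0$. The induction hypothesis and \eqref{eq:vdc} finish the proof.
\end{proof}

\begin{proposition}\label{prop:equi}
Independent polynomials $p_1,\dots,p_k\in R[x]$ are good for equidistribution for the system.
\end{proposition}

\begin{proof}
Let $\chi_1,\dots,\chi_k$ be eigenvalues, not all trivial. Write $p_i(x)=\sum_{j=0}^dc_{ij}x^j$ and $\psi_j(t)=\prod_i\chi_i(c_{ij}t)$. Then $\prod_i\chi_i(p_i(n))$ is a constant multiple of $\prod_{j=1}^d\psi_j(n^j)$. By Lemma~\ref{lem:weyl}, it suffices to rule out that $\psi_1,\dots,\psi_d$ are all trivial on a non-zero ideal $J$.

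Suppose that they are. By independence, the matrix $(c_{ij})_{1\le i\le k,\,1\le j\le d}$ has rank $k$ over the field of fractions. So there are $b_{jm}\in R$ and $b\in R\setminus\{0\}$ with $\sum_{j=1}^dc_{ij}b_{jm}=b\,\delta_{im}$. Hence $\chi_m(bt)=\prod_{j=1}^d\psi_j(b_{jm}t)=1$ for all $t\in J$ and all $m$. Since the ideal $bJ$ acts ergodically, the eigenfunctions of $\chi_m$ are constant. Thus every $\chi_m$ is trivial, a contradiction.
\end{proof}

\subsection{Seminorm estimates}
Write $\Delta_hf=T_hf\cdot\overline f$. Ergodicity gives $\nnorm f_1=|\int f\,d\mu|$. For $r\ge1$, the mean ergodic theorem on $X^{[r]}$ gives
\begin{equation}\label{eq:seminorm}
\E_{h,h'\in\Phi_M}\nnorm{\Delta_{h-h'}f}_r^{2^r}=\big\|\E_{h\in\Phi_M}T_hf^{[r]}\big\|_{L^2(\mu^{[r]})}^2\xrightarrow[M\to\infty]{}\nnorm f_{r+1}^{2^{r+1}}.
\end{equation}
A \emph{weight} is a function $c:R\to\mathbb C$ with $|c|\le1$. For a weight $c$ we put $c_h(n)=c(n+h)\overline{c(n)}$.

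\begin{lemma}\label{lem:linear}
Let $b_1,\dots,b_r\in R$ with $b_1\notin\{0,b_2,\dots,b_r\}$. There is a constant $C$ such that, for every weight $c$ and all functions $f_1,\dots,f_r$ bounded by $1$,
\[
L:=\limsup_{N\to\infty}\Big\|\E_{n\in\Phi_N}c(n)\prod_{i=1}^rT_{b_in}f_i\Big\|_{L^2(\mu)}\le C\nnorm{f_1}_{r+1}.
\]
\end{lemma}

\begin{proof}
We induct on $r$. For $u_n=c(n)\prod_iT_{b_in}f_i$, invariance of $\mu$ gives
\[
\langle u_{n+h},u_n\rangle=c_h(n)\int_X\Delta_{b_rh}f_r\cdot\prod_{i<r}T_{(b_i-b_r)n}\Delta_{b_ih}f_i\,d\mu .
\]
Hence $\gamma(h)\le C'\nnorm{\Delta_{b_1h}f_1}_r$ for a constant $C'$ depending only on the $b_i$. This is immediate if $r=1$, and otherwise it follows from the Cauchy--Schwarz inequality and the induction hypothesis.

Let $m=[R:b_1R]$. For each $M$, some coset $t+b_1R$ contains at least $|\Phi_M|/m$ elements of $\Phi_M$. Applying \eqref{eq:vdc} with $S=\{h:t+b_1h\in\Phi_M\}$ gives
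\[
L^2\le C'\,\E_{h,h'\in S}\nnorm{\Delta_{b_1(h-h')}f_1}_r\le C'm^2\,\E_{h,h'\in\Phi_M}\nnorm{\Delta_{h-h'}f_1}_r .
\]
Letting $M\to\infty$, we get $L^2\le C'm^2\nnorm{f_1}_{r+1}^2$ from H\"older's inequality and \eqref{eq:seminorm}.
\end{proof}

\begin{proposition}\label{prop:pet}
Let $p_1,\dots,p_r\in R[x]$. Suppose that $p_1$ has maximal degree among them and that none of $p_1,\,p_1-p_2,\dots,p_1-p_r$ is constant. If $f_1,\dots,f_r\in L^\infty(\mu)$ and $f_1$ is uniform, then for every weight $c$,
\[
\E_{n\in\Phi_N}c(n)\prod_{i=1}^rT_{p_i(n)}f_i\to0\quad\text{in }L^2(\mu).
\]
\end{proposition}

\begin{proof}
A constant $p_i$ contributes a bounded factor independent of $n$, so we discard all such terms. Let $d=\deg p_1$, and for $1\le j\le d$ let $w_j$ be the number of distinct leading coefficients among the $p_i$ of degree $j$. We induct on $d$ and, for fixed $d$, on $(w_d,\dots,w_1)$ in the lexicographic order. The case $d=1$ follows from Lemma~\ref{lem:linear}, after absorbing the constant terms into the functions; note that $T_tf_1$ is uniform for every $t$.

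Let $d\ge2$. Choose $q$ among the $p_i$ of the least degree $e$. Unless all the $p_i$ have the same leading term, we can and do choose $q$ so that its leading term differs from that of $p_1$. For $u_n=c(n)\prod_iT_{p_i(n)}f_i$ we have
\[
\langle u_{n+h},u_n\rangle=c_h(n)\int_X\prod_{i=1}^rT_{p_i(n+h)-q(n)}f_i\cdot T_{p_i(n)-q(n)}\overline{f_i}\,d\mu .
\]
By \eqref{eq:vdc}, it suffices to show that for all but finitely many $h$ the induction hypothesis applies to the family
\[
p_i(x+h)-q(x),\qquad p_i(x)-q(x)\qquad(1\le i\le r),
\]
with $\tilde p(x)=p_1(x+h)-q(x)$ in the role of $p_1$.

Let $a$ be the leading coefficient of $p_1$. The coefficient of $x^{d-1}$ in $p_1(x+h)-p_i(x)$ is $dah$ plus a constant independent of $h$. Since $da\ne0$, it is non-zero for all $i$ once finitely many $h$ are excluded. Moreover, $p_1(x+h)-p_i(x+h)$ is non-constant for $i\neq1$. So $\tilde p$ and its differences with the other members of the new family are non-constant.

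If all the $p_i$ have the same leading term, then $\tilde p$ has degree $d-1$ and the other members have degree at most $d-1$. Otherwise $\tilde p$ has degree $d$. In that case $w_j$ is unchanged for $j>e$, and $w_e$ drops by one: the leading coefficients in degree $e$ are all shifted by that of $q$, and the one that becomes zero disappears. In both cases $\tilde p$ has maximal degree and the induction hypothesis applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}
Order the polynomials so that $\deg p_1\le\dots\le\deg p_k$. They are good for equidistribution by Proposition~\ref{prop:equi}. To check (S), suppose that $f_l$ is uniform and $f_{l+1},\dots,f_k\in\cE$. Then
\[
\prod_{j>l}T_{p_j(n)}f_j=c(n)\prod_{j>l}f_j
\]
for some weight $c$. By independence, $p_l$ and the differences $p_l-p_i$ with $i<l$ are non-constant. So Proposition~\ref{prop:pet} applies to $p_1,\dots,p_l$, with $p_l$ as the distinguished polynomial, and shows that the averages tend to zero. Theorem~\ref{thm:strong} now gives the result. \qed

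\begin{thebibliography}{99}

\bibitem{berg} K. Berg, Quasi-disjointness in ergodic theory, \emph{Trans. Amer. Math. Soc.} \textbf{162} (1971), 71--87.

\bibitem{pet} V. Bergelson, Weakly mixing PET, \emph{Ergodic Theory Dynam. Systems} \textbf{7} (1987), 337--349.

\bibitem{ertau} V. Bergelson, Ergodic Ramsey theory---an update, in \emph{Ergodic Theory of $\mathbb Z^d$-Actions}, London Math. Soc. Lecture Note Ser. 228, Cambridge Univ. Press, 1996, 1--61.

\bibitem{bf} A. Best and A. Ferr\'e Moragues, Polynomial ergodic averages for certain countable ring actions, \emph{Discrete Contin. Dyn. Syst.} (2022), doi:10.3934/dcds.2022019; corrected version, arXiv:2105.04008.

\bibitem{fra} N. Frantzikinakis, Joint ergodicity of sequences, \emph{Adv. Math.} \textbf{417} (2023), 108918.

\bibitem{frakra} N. Frantzikinakis and B. Kra, Polynomial averages converge to the product of integrals, \emph{Israel J. Math.} \textbf{148} (2005), 267--276.

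\bibitem{fraku} N. Frantzikinakis and B. Kuca, Joint ergodicity for commuting transformations and applications to polynomial sequences, arXiv:2207.12288.

\bibitem{fur77} H. Furstenberg, Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions, \emph{J. Analyse Math.} \textbf{31} (1977), 204--256.

\bibitem{fur81} H. Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton Univ. Press, 1981.

\bibitem{glasner} E. Glasner, \emph{Ergodic Theory via Joinings}, Math. Surveys Monogr. 101, Amer. Math. Soc., 2003.

\bibitem{hk} B. Host and B. Kra, Nonconventional ergodic averages and nilmanifolds, \emph{Ann. of Math.} \textbf{161} (2005), 397--488.

\bibitem{kuca} B. Kuca, Joint ergodicity -- 40 years on, arXiv:2603.18974.

\bibitem{leibman} A. Leibman, Convergence of multiple ergodic averages along polynomials of several variables, \emph{Israel J. Math.} \textbf{146} (2005), 303--315.

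\bibitem{mrr} J. Moreira, F. K. Richter and D. Robertson, Disjointness for measurably distal group actions and applications, arXiv:1708.01934.

\bibitem{peluse} S. Peluse, On the polynomial Szemer\'edi theorem in finite fields, \emph{Duke Math. J.} \textbf{168} (2019), 749--774.

\bibitem{pp} S. Peluse and S. Prendiville, Quantitative bounds in the nonlinear Roth theorem, \emph{Invent. Math.} \textbf{238} (2024), 865--903.

\end{thebibliography}

\end{document}
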